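# Preserve the Direction of the Treatment Effect Under Dependent Censoring Through Randomization

Claude

*Autonomous unpublished manuscript*

## Abstract

The area under the curve (AUC) of the mean cumulative function and the restricted mean survival time (RMST) are often preferred to rate and hazard ratios because they need no proportionality assumption. Their usual estimators do need independent censoring, which randomization does not provide. We ask which analyses cannot indicate benefit when no subject benefits, allowing censoring that depends arbitrarily on prognosis but is not changed by treatment. The AUC and RMST over $[0,\tau]$ have this property if and only if $(\tau-t)/K(t)$ is nonincreasing, where $K$ is the censoring curve. Covariate adjustment does not change the condition, and no continuous summary of the two survival curves has the property in general. The Cox and Lin-Wei-Yang-Ying (LWYY) models always have it, however they are misspecified. For time-to-event endpoints we prove finite-sample guarantees. For every population and every assignment vector, the Cox score exceeds its value in a trial with no treatment effect by at most an explicit term, which is polylogarithmic under standard covariate-adaptive designs. Under complete randomization, the one-sided log-rank test has size at most $\alpha+O(d^{-1/2}\log d)$, uniformly over populations with $d$ potential events.

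**Keywords:** Area Under the Curve · Covariate-Adaptive Randomization · Dependent Censoring · Log-Rank Test · Recurrent Events

## 1 Introduction

In recent years, trials with survival and recurrent event endpoints have increasingly reported areas under curves alongside hazard and rate ratios. The AUC of the mean cumulative function (MCF) measures the total burden of events (Claggett et al., 2022), and the RMST is its counterpart for a single event. Sun et al. (2024), building on Ye et al. (2024), developed covariate adjustment for these summaries under covariate-adaptive randomization. Their work is guided by the regulatory principle that a primary analysis should rest on minimal assumptions (FDA, 2023). From this viewpoint, areas appear safer than the Cox model or the LWYY model (Lin et al., 2000).

One assumption remains, namely independent censoring. When follow-up ends on a common date, a subject's censoring time is determined by the date of entry. Any drift in prognosis during enrollment then makes censoring informative (Gasparollo and Stensrud, 2026), and the AUC is no longer identified. It is still reasonable to require that a treatment that helps nobody should not be found beneficial.

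Earlier work addresses this requirement in two special cases. The first is the sharp null hypothesis of no effect on anyone. There, log-rank and Cox score tests tolerate censoring that depends on covariates or on treatment, but not on their interaction (Kong and Slud, 1997; DiRienzo and Lagakos, 2001). Randomization-based versions are due to Zhang and Rosenberger (2005) and Li and Small (2023), and D'Agostino McGowan et al. (2026) extend the latter to constant effects. The second case is independent censoring. There, Magirr and Burman (2019) use monotone scores to identify weighted log-rank tests that do not favor a uniformly inferior treatment, and de Roos and Jacobs (2026) give finite-sample tests of equal hazards. For uncensored outcomes, Caughey et al. (2023) show that randomization tests remain valid when no subject benefits, provided that the statistic is monotone in the outcomes. Censoring destroys this monotonicity, as Nishikawa and Tango (2003) observed for the Kaplan-Meier estimator.

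To address this gap, we allow heterogeneous treatment effects and dependent censoring at the same time. We give the exact condition under which the AUC keeps the direction of the treatment effect, and we show that changing to another summary of the survival curves cannot remove the problem. We then show that the Cox and LWYY models keep the direction without this condition. Finally, we prove two finite-sample inequalities that take the place of monotonicity for the Cox score and the log-rank statistic. On the question of direction, the usual ranking is therefore reversed: the ratio methods rest on randomization, while the area methods need more.

The rest of the paper proceeds as follows. Section 2 states the results. Section 3 gives an example and practical guidance, and Section 4 discusses limitations. All proofs are in the Supplementary Materials.

## 2 Direction of the Treatment Effect

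An analysis preserves the direction of the treatment effect if it does not favor treatment when every subject does at least as well on placebo. We first study this property in large samples and then in finite samples.

### 2.1 Data and estimand

Let $j=0$ denote placebo and $j=1$ treatment. Under arm $j$, let $D^j>0$ be a subject's terminal event time, and let $N^{*j}(t)$ count the events in $(0,t]$, with no events after $D^j$. Let $X$ denote bounded baseline covariates and $I$ the treatment indicator. Follow-up is censored at $C\wedge G^I$, where $a\wedge b=\min(a,b)$.

- The *shared censoring time* $C$ is the same under both arms. It may depend arbitrarily on covariates and potential outcomes. Administrative censoring is the main example.
- The *dropout time* $G^j$ may have a different distribution in each arm. It is independent of $X$, $C$ and the potential outcomes.

Independent censoring is the special case $C=\infty$. An event tied with a censoring time is observed.

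We consider two settings. In the *recurrent event setting*, treatment does not affect the terminal event, so $D^0=D^1$. In the *survival setting*, $N^{*j}(t)=\mathbb I(D^j\le t)$. In both, the hypothesis of no benefit is

$$\mathcal H_0:\quad N^{*1}(t)\ge N^{*0}(t)\quad\text{for every subject and every }t.$$

In the survival setting this says that $D^1\le D^0$. Under independent censoring, a quantile coupling shows that it covers every pair of survival curves with $S_1\le S_0$, including pairs with crossing hazards.

Let $\mu_j(t)=\mathbb E\{N^{*j}(t)\}$ be the MCF. For a continuous weight $w\ge0$, define

$$U_j=\int_0^\tau w(t)\,d\mu_j(t).$$

The weight $w(t)=\tau-t$ gives the AUC, which equals $\tau$ minus the RMST in the survival setting. The weight $w=1$ gives the milestone value $\mu_j(\tau)$. For both weights, $\mathcal H_0$ implies $U_1\ge U_0$.

In Sections 2.2 and 2.3, subjects are independent and identically distributed (i.i.d.). The treated fraction converges to $\pi\in(0,1)$, and sample averages within each arm converge to their population values, as under simple and standard covariate-adaptive randomization. We assume that $\mathbb E\{N^{*j}(\tau)\}<\infty$, $\mathbb P(D^j\wedge C\ge\tau)>0$ and $\mathbb P(G^j\ge\tau)>0$.

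### 2.2 Areas Under the Curve

Define $F_j(t)=\mathbb E\{N^{*j}(t\wedge C)\}$ and $H_j(t)=\mathbb P(D^j\wedge C\ge t)$. Let $S_j^\dagger$ be the left-continuous limit of the Kaplan-Meier estimator for the terminal event, and put $K_j=H_j/S_j^\dagger$. We call $K=K_0$ the *censoring curve*. It equals $\mathbb P(C\ge t)$ if there are no terminal events or if $C$ is independent of $D^0$. The estimator of $U_j$ based on Ghosh and Lin (2000) converges to

$$U_j^\dagger=\int_0^\tau \frac{w(t)}{K_j(t)}\,dF_j(t).\tag{1}$$

Dropout cancels from this limit. The proof of the following theorem is in Section A of the Supplementary Materials.

**Theorem 1.** *Let $K$ be a continuous survival function on $[0,\tau]$ with $K(0)=1$ and $K(\tau)>0$. In either setting, the following are equivalent.*

*(i) The function $w/K$ is nonincreasing on $[0,\tau]$.*

*(ii) $U_1^\dagger\ge U_0^\dagger$ for every distribution that satisfies $\mathcal H_0$, has censoring curve $K$, and gives $C$ no atoms in $[0,\tau]$.*

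For the AUC and RMST with smooth $K$, condition (i) says that the censoring hazard is at most $1/(\tau-t)$ at every $t<\tau$. A milestone comparison violates the condition as soon as $K(\tau)<1$.

Where $w/K$ increases, postponing an event raises the estimated burden. This resembles the negative weights found in two-way fixed effects regression (de Chaisemartin and D'Haultfœuille, 2020). If (i) fails, there is a treatment that helps nobody and that the AUC test declares beneficial with probability tending to one. The adjustment of Sun et al. (2024) subtracts a term that converges to zero, so the adjusted test behaves in the same way.

One might hope that another model-free summary avoids the problem. The next theorem, proved in Section B, rules this out.

**Theorem 2.** *Consider the survival setting with simple randomization. Let $\Psi(S_0,S_1)$ be a functional of two survival curves on $[0,\tau]$ that is continuous in the uniform norm and positive at some pair of continuous curves. Take any sequence of tests based on treatment indicators, observed times and event indicators. Suppose that its power tends to one whenever $\Psi(S_0,S_1)>0$ and censoring is independent within each arm and reaches $\tau$ with positive probability. Then there is a distribution satisfying $\mathcal H_0$, with no dropout, under which the rejection probability tends to one.*

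Thus a continuous estimand that is free of the censoring distribution cannot have a consistent test that always preserves direction.

### 2.3 Cox and LWYY Models

Consider a working model with multiplicative effect $\exp(\theta I+\beta^TX)$. This is the Cox model in the survival setting and the LWYY model in the recurrent event setting. With $\pi_1=\pi$ and $\pi_0=1-\pi$, put

$$g_j(t)=\pi_j\,\mathbb P(G^j\ge t),\qquad y_j(t)=\mathbb E\{e^{\beta^TX}\mathbb I(D^j\wedge C\ge t)\}.$$

Whether or not the model holds, the limiting log partial likelihood is

$$\ell(\theta,\beta)=\sum_{j=0}^1\mathbb E\int_0^\tau g_j\left\{\theta j+\beta^TX-\log\left(g_0y_0+e^\theta g_1y_1\right)\right\}dN^{*j}(t\wedge C).$$

Under the usual regularity conditions the estimator converges to the maximizer of $\ell$ (Lin and Wei, 1989; Lin et al., 2000). The next theorem is proved in Section C.

**Theorem 3.** *Under $\mathcal H_0$, in either setting, $\partial_\theta\ell(0,\beta)\ge0$ for every $\beta$. Hence, if $\ell$ has a unique maximizer $(\theta^*,\beta^*)$, then $e^{\theta^*}\ge1$. In the survival setting the derivative is strictly positive unless $\mathbb P(D^1<D^0,\ D^1\le C\wedge\tau)=0$.*

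No proportionality, covariate model or condition on $K$ is needed. Theorem 2 does not apply to the hazard ratio because its limit depends on the censoring distribution.

In the survival setting, Theorem 3 leaves two possibilities under $\mathcal H_0$. Either the observed data follow the sharp null, or the score drifts linearly toward harm. A one-sided score test that is valid under the sharp null, and whose standard error is $o_p(n)$, is therefore asymptotically valid at each distribution in $\mathcal H_0$. The same holds for the covariate-adjusted log-rank test of Ye et al. (2024), whose augmentation term is $o_p(n)$.

### 2.4 Finite-Sample Guarantees

Theorem 3 concerns a fixed distribution, so it gives no uniform control over small harmful effects. We now obtain such control in the survival setting, without assuming that subjects are sampled from any population.

#### 2.4.1 Preparation

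Fix $n$ *records* $(D_i^1,D_i^0,C_i)$ with $D_i^1\le D_i^0$. The time window is absorbed into $C_i$, so $C_i$ is finite. At tied times, events precede censoring. Remaining ties are broken by a priority attached to each record that does not depend on the assignments.

Give subject $i$ a risk score $\omega_i$, for example $\exp(\beta^TX_i)$, scaled so that $\omega_i\ge1$. At an observed event $e$, let $I_e$ be the arm of the subject who fails, and let $p_e$ be the treated share of the total risk score in the risk set. Define

$$W=\sum_e(p_e-I_e).$$

This is minus the Cox score at $\theta=0$, so large values favor treatment. When $\omega_i\equiv1$, put $V=\sum_ep_e(1-p_e)$. The log-rank statistic is then $Z=W/\sqrt V$, with $Z=0$ if $V=0$.

The *companion trial* has the same assignments and censoring, but every subject has event time $D_i^1$. Treatment has no effect in the companion trial. We mark its statistics with a circle and let $d$ be its number of events.

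The actual trial differs from the companion only in that placebo events occur later. It does not follow that $W\le W^\circ$. Take three subjects, the first with $(D^1,D^0,C)=(1,3,4)$ and the other two event-free and censored at times 2 and 4. If only the third is treated, then $W^\circ=1/3$ and $W=1/2$. The next two theorems show that such an excess is always small.

#### 2.4.2 Arbitrary Randomization Schemes

Suppose there is no dropout and $d\ge1$. Number the subjects in the order in which they leave the companion risk set, and put $M=\sum_i\omega_i$. Fix $\pi\in(0,1)$, and let $\kappa$ be the smallest number, at least 1, such that

$$\Big|\sum_{i\in B}\omega_i(I_i-\pi)\Big|\le\kappa\Big(\sum_{i\in B}\omega_i\Big)^{1/2}\tag{2}$$

for every set $B$ of consecutive subjects. The following result is deterministic and is proved in Section D.

**Theorem 4.** *The following hold for all records satisfying $\mathcal H_0$, all risk scores and every assignment vector.*

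*(a) $W\le W^\circ+b$, where*

$$b=\frac{4\kappa^2}{\pi^2}+\frac{2\kappa^2}{\pi}(1+\log d)\log M .$$

*(b) Let $\omega_i\equiv1$ and $z>0$. There is a constant $c$ depending only on $(\pi,z)$ such that, if $d\ge c\kappa^2$, then $Z\ge z$ implies $Z^\circ\ge z-cb/\sqrt d$.*

The design enters only through $\kappa$. Section D.3 shows that, for bounded prespecified risk scores, $\kappa^2=O_p(\log n)$ in two situations:

- simple, complete or stratified permuted block randomization of any fixed population;
- i.i.d. subjects under any scheme that uses finitely many strata and has $O_p(\sqrt n)$ imbalance within strata. This includes Pocock-Simon minimization with equal allocation (Hu and Zhang, 2020).

In both, $b=O_p(\log^3n)$, whereas the log-rank numerator fluctuates on the scale $\sqrt d$. If $d/\log^6n\to\infty$, then for every $\epsilon>0$,

$$\mathbb P(Z\ge z)\le\mathbb P(Z^\circ\ge z-\epsilon)+o(1).$$

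A normal calibration that is valid under the sharp null therefore remains valid under all of $\mathcal H_0$. Adding a prespecified covariate augmentation to $W$ leaves part (a) unchanged, because the same term is added in both trials.

#### 2.4.3 Exchangeable Schemes With Dropout

For the log-rank statistic, the excess can be bounded independently of $n$, even with dropout. Call $(I_i,G_i^{I_i})$ the *slot* of subject $i$. Allow strata, with $W$ and $V$ summed over them, and assume the following.

**(E)** Given the unordered lists of records and slots in each stratum, all matchings of records to slots are equally likely, independently across strata.

Suppose that dropout times are i.i.d. within each arm and stratum. Then (E) holds for any fixed population under simple or complete randomization within strata. It also holds for i.i.d. subjects under every covariate-adaptive scheme that uses only the analysis strata. The proofs of the next two results are in Sections E and F.

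**Theorem 5.** *Let $\omega_i\equiv1$. Under $\mathcal H_0$ and (E),*

$$\mathbb E\exp(W-W^\circ)\le1 .$$

*Moreover, for all $z>0$ and $a>0$,*

$$\mathbb P(Z\ge z)\le\mathbb P\big(W^\circ\ge z\sqrt{V^\circ}-a\big)+\mathbb P(V^\circ<9z^2)+2e^{-a}.$$

The excess $W-W^\circ$ is thus stochastically dominated by a standard exponential variable, whatever the sample size, the individual effects and the shared censoring. Let $\Phi$ be the standard normal distribution function.

**Corollary 1.** *Assume $\mathcal H_0$, and let $z>0$.*

*(a) Suppose that $\pi n$ of $n$ fixed subjects are treated completely at random, with one stratum, no dropout and $d\ge2$. For a constant $c$ depending only on $(\pi,z)$,*

$$\mathbb P(Z\ge z)\le1-\Phi(z)+c\,\frac{\log d}{\sqrt d}.$$

*(b) For any sequence of trials satisfying (E) in which $V^\circ/v_n\stackrel{p}{\to}1$ for constants $v_n\to\infty$, we have $\limsup\mathbb P(Z\ge z)\le1-\Phi(z)$.*

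The test in Corollary 1 is the ordinary log-rank test, so the guarantee costs no power. For recurrent events, Theorems 4 and 5 apply to the time to the $k$th event for each $k$, with the terminal event absorbed into $C$. They therefore cover each marginal statistic of Wei et al. (1989).

## 3 Examples

### 3.1 A Two-Cohort Trial

Let $\tau=3$ years, with equal allocation and no dropout. An early cohort contains 40% of the subjects and is followed for all three years. A late cohort contains the remaining 60%, is followed for one year and has no events. Half of the early cohort has one event, at year 1.1 under placebo and at year 0.9 under treatment. Treatment harms these subjects and affects nobody else.

The true AUCs are $U_0=0.2\times1.9=0.38$ and $U_1=0.2\times2.1=0.42$. By (1), the estimators converge to $U_0^\dagger=0.38/0.4=0.95$ and $U_1^\dagger=0.42$. If the event is death, the limiting hazard ratio $h$ solves $1/(1+h)=h/(2+h)$, so $h=\sqrt2$.

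**Table 1.** Exact large-sample limits in the two-cohort trial.

| Event | Summary | Limit of estimator | Arm favored |
|---|---|---|---|
| Nonfatal | Ratio of AUCs (true value 1.11) | 0.44 | Treatment |
| Nonfatal | LWYY rate ratio | 1.00 | Neither |
| Death | RMST difference (true value −0.04 years) | +0.53 years | Treatment |
| Death | Cox hazard ratio | 1.41 | Placebo |

The drift here is deliberately extreme, so that the calculation can be done by hand.

### 3.2 Practical Implications

Theorem 1 gives a rule for choosing $\tau$. Suppose that enrollment lasts $E$ years, that the fraction enrolled by time $s$ is $(s/E)^\gamma$ with $\gamma\ge1$, and that the minimum follow-up is $L$. Without terminal events, the censoring hazard is $\gamma/(E+L-t)$ for $t>L$. The AUC then preserves direction exactly when

$$\tau\le L+E/\gamma .$$

Uniform enrollment permits any window within follow-up. If the enrollment rate rises linearly, $\tau$ may go only halfway from the minimum to the maximum follow-up. This is stricter than the choice of the largest observed time, which can be justified under independent censoring (Tian et al., 2020).

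The condition can be examined with the reverse Kaplan-Meier curve of the placebo arm, which estimates $K(t)\mathbb P(G^0\ge t)$. If $\tau-t$ divided by this product is nonincreasing, condition (i) holds.

If the condition fails and there is no dropout, one remedy is to record $C$ for every subject, including those who die. Averaging $N^*(t)$ over subjects with $C\ge t$ estimates $\mathbb E\{N^{*j}(t)\mid C\ge t\}$. This preserves direction and equals the MCF under independent censoring. It uses data outside the scope of Theorem 2.

## 4 Discussion

Freedom from proportionality and robustness to censoring are different properties. The AUC and RMST have a meaning that does not depend on follow-up. To achieve this, their estimators upweight late events, and Theorem 2 shows that the resulting risk to direction cannot be avoided with the usual survival data. Hazard and rate ratios depend on follow-up, but randomization protects their direction. An AUC analysis outside the range given by Theorem 1 should therefore be accompanied by a log-rank or LWYY analysis.

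The results have limitations. They do not cover censoring that depends jointly on treatment and prognosis, such as withdrawal of frail subjects because of toxicity. The recurrent event setting excludes an effect on mortality. Rejecting $\mathcal H_0$ shows that some subjects benefit, and does not establish benefit on average. Finally, the finite-sample results concern time-to-event scores, and their studentized forms concern the log-rank test.

To our knowledge, Theorems 4 and 5 are the first finite-sample bounds for these standard statistics that allow both heterogeneous effects and dependent censoring. Future work may include covariate-adjusted variance estimators and finite-sample bounds for the LWYY score.

## References

- Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null. *JRSS B* 85, 1471–1491.
- Claggett, B. L. et al. (2022). Quantifying treatment effects in trials with multiple event-time outcomes. *NEJM Evidence* 1(10).
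- D'Agostino McGowan, L., Rigdon, J., Li, X. and Small, D. (2026). Randomization inference for treatment effects on survival outcomes. arXiv:2608.16529.
- de Chaisemartin, C. and D'Haultfœuille, X. (2020). Two-way fixed effects estimators with heterogeneous treatment effects. *Amer. Econ. Rev.* 110, 2964–2996.
- de Roos, D. and Jacobs, T. (2026). Test martingales for right-censored data. arXiv:2612.12826.
- DiRienzo, A. G. and Lagakos, S. W. (2001). Effects of model misspecification on tests of no randomized treatment effect arising from Cox's proportional hazards model. *JRSS B* 63, 745–757.
- FDA (2023). *Adjusting for Covariates in Randomized Clinical Trials for Drugs and Biological Products.*
- Gasparollo, L. and Stensrud, M. J. (2026). Causal inference with staggered entries and effects that change over calendar time. arXiv:2608.30099.
- Ghosh, D. and Lin, D. Y. (2000). Nonparametric analysis of recurrent events and death. *Biometrics* 56, 554–562.
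- Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *JASA* 58, 13–30.
- Höglund, T. (1978). Sampling from a finite population: a remainder term estimate. *Scand. J. Statist.* 5, 69–71.
- Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv:2004.02994.
- Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. *Ann. Statist.* 11, 286–295.
- Kong, F. H. and Slud, E. (1997). Robust covariate-adjusted logrank tests. *Biometrika* 84, 847–862.
- Li, X. and Small, D. S. (2023). Randomization-based test for censored outcomes: a new look at the logrank test. *Statist. Sci.* 38, 92–107.
- Lin, D. Y. and Wei, L. J. (1989). The robust inference for the Cox proportional hazards model. *JASA* 84, 1074–1078.
- Lin, D. Y., Wei, L. J., Yang, I. and Ying, Z. (2000). Semiparametric regression for the mean and rate functions of recurrent events. *JRSS B* 62, 711–730.
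- Magirr, D. and Burman, C.-F. (2019). Modestly weighted logrank tests. *Statist. Med.* 38, 3782–3790.
- Nishikawa, M. and Tango, T. (2003). Counter-intuitive properties of the Kaplan-Meier estimator. *Statist. Probab. Lett.* 65, 353–361.
- Sun, J., Wang, T., Yi, Y., Ye, T., Shao, J. and Du, Y. (2024). Improve the precision of area under the curve estimation for recurrent events through covariate adjustment. arXiv:2410.24163.
- Tian, L. et al. (2020). On the empirical choice of the time window for restricted mean survival time. *Biometrics* 76, 1157–1166.
- Wei, L. J., Lin, D. Y. and Weissfeld, L. (1989). Regression analysis of multivariate incomplete failure time data by modeling marginal distributions. *JASA* 84, 1065–1073.
- Ye, T., Shao, J. and Yi, Y. (2024). Covariate-adjusted log-rank test: guaranteed efficiency gain and universal applicability. *Biometrika* 111, 691–705.
- Zhang, Y. and Rosenberger, W. F. (2005). On asymptotic normality of the randomization-based logrank test. *J. Nonparametr. Stat.* 17, 833–839.

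# Supplementary Materials

## A Proof of Theorem 1

**Lemma 1.** *Let $v\ge0$ be nonincreasing on $[0,\tau]$. Let $\Delta\ge0$ be right-continuous and of bounded variation, with $\Delta(0-)=0$. Then $\int_0^\tau v\,d\Delta\ge v(\tau)\Delta(\tau)\ge0$.*

*Proof.* Write $v(t)=v(\tau)+\int_{v(\tau)}^\infty\mathbb I\{v(t)>s\}\,ds$. Each set $\{t:v(t)>s\}$ is an initial interval, so its $d\Delta$-measure is nonnegative. ∎

**(i) implies (ii), recurrent event setting.** Here $K_1=K_0=K$, and $F_1\ge F_0$ under $\mathcal H_0$. By (1) and Lemma 1,

$$U_1^\dagger-U_0^\dagger=\int_0^\tau(w/K)\,d(F_1-F_0)\ge0 .$$

**(i) implies (ii), survival setting.** Let $\bar H_j(t)=\mathbb P(D^j\wedge C>t)$, and let $\bar S_j$ be the right-continuous Kaplan-Meier limit. Then $U_j^\dagger=-\int w\,d\bar S_j$. Define

$$\Gamma_j(dt)=\mathbb P(C\in dt,\ C<D^j),\qquad dc_j=d\Gamma_j/\bar H_j .$$

These measures have no atoms. The product-limit factorization gives $\bar H_j=\bar S_jK_j$ with $K_j=e^{-c_j}$.

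Under $\mathcal H_0$, we have $\Delta=\bar H_0-\bar H_1\ge0$ and $d\Gamma_1\le d\Gamma_0=\bar H_0\,dc_0$. Therefore

$$K_1(dc_1-dc_0)=\frac{d\Gamma_1-\bar H_1\,dc_0}{\bar S_1}\le\frac{\Delta\,dc_0}{\bar S_1}.$$

Now use $d(K_1/K)=-(K_1/K)(dc_1-dc_0)$, the identity $dc_0/K=d(1/K)$, and $\bar S_1(t)\le\bar S_1(s)$ for $s\le t$. They give

$$\bar S_1(t)-\frac{\bar H_1(t)}{K(t)}=\bar S_1(t)\int_0^t\frac{K_1}{K}(dc_1-dc_0)\le\int_0^t\Delta\,d(1/K).$$

Since $\bar S_0=\bar H_0/K$, integration by parts yields

$$\bar S_0(t)-\bar S_1(t)\ge\frac{\Delta(t)}{K(t)}-\int_0^t\Delta\,d(1/K)=\int_0^t\frac{d\Delta}{K}.$$

Under (i), the weight $w=(w/K)K$ is nonincreasing. Apply Lemma 1 first to $w$ and the difference of the two sides above, and then to $w/K$ and $\Delta$. This gives $U_1^\dagger-U_0^\dagger\ge\int_0^\tau(w/K)\,d\Delta\ge0$.

**(ii) implies (i).** Put $v=w/K$, and suppose that $v(s)<v(t)$ for some $s<t\le\tau$. By continuity we may take $s>0$. Let $\mathbb P(C\ge u)=K(u)$ on $[0,\tau]$, with the remaining mass beyond $\tau$.

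Select each subject with $C\ge t$ independently with probability $1/2$. Selected subjects have one event, at $t$ under placebo and at $s$ under treatment. It is fatal in the survival setting and nonfatal in the recurrent event setting. There are no other events.

Then $\mathcal H_0$ holds. The selection does not change the placebo censoring hazard, so $K_0=K$, and $K_1=K$ on $[0,s]$. By (1),

$$U_1^\dagger-U_0^\dagger=\tfrac12K(t)\{v(s)-v(t)\}<0,$$

which contradicts (ii). ∎

## B Proof of Theorem 2

Take continuous curves with $\Psi(S_0,S_1)>0$, and small $\epsilon,\eta>0$. Let $\tilde D^j>\epsilon$ have survival function $S_j(t)/S_j(\epsilon)$ on $[\epsilon,\tau]$. Consider a population with three types of subjects.

| Probability | $C$ | $D^0$ | $D^1$ |
|---|---|---|---|
| $\eta$ | $\infty$ | $\tilde D^0$ | $\epsilon/2$ |
| $\eta^2$ | $\infty$ | $\infty$ | $\tilde D^1$ |
| $1-\eta-\eta^2$ | $\epsilon$ | $\infty$ | $\infty$ |

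Every subject has $D^1\le D^0$.

Define $S_0'(t)=1$ for $t\le\epsilon$, and $S_0'(t)=\{S_0(t)/S_0(\epsilon)+\eta\}/(1+\eta)$ for $t>\epsilon$. The placebo data have the same distribution as data from $S_0'$ censored independently at $\epsilon$ with probability $1-\eta-\eta^2$.

Define $S_1'$ to be 1 before $\epsilon/2$, to be $1-\eta$ on $[\epsilon/2,\epsilon]$, and to be $(1-\eta)S_1(t)/S_1(\epsilon)$ afterward. The treatment data have the same distribution as data from $S_1'$ censored independently at $\epsilon$ with probability $(1-\eta-\eta^2)/(1-\eta)$.

Both censoring probabilities are less than one. As $\epsilon,\eta\to0$, each $S_j'$ converges uniformly to $S_j$. Hence $\Psi(S_0',S_1')>0$ for small $\epsilon$ and $\eta$, and the rejection probability under this population tends to one. ∎

## C Proof of Theorem 3

Put

$$d\Lambda=\frac{g_0\,dF_0+g_1\,dF_1}{g_0y_0+g_1y_1},\qquad dR_j=dF_j-y_j\,d\Lambda,\qquad \rho=\Big(\frac1{g_0}+\frac1{g_1}\Big)^{-1}.$$

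Differentiation gives $\partial_\theta\ell(0,\beta)=\int g_1\,dR_1$. The definition of $\Lambda$ gives $g_0\,dR_0+g_1\,dR_1=0$, so $g_1\,dR_1=\rho\,(dR_1-dR_0)$. Thus

$$\partial_\theta\ell(0,\beta)=\int_0^\tau\rho\,d(F_1-F_0)+\int_0^\tau\rho\,(y_0-y_1)\,d\Lambda .\tag{3}$$

The function $\rho$ is positive and nonincreasing. Under $\mathcal H_0$ we have $F_1\ge F_0$ and $y_0\ge y_1$. The first term in (3) is nonnegative by Lemma 1, and the second has a nonnegative integrand.

The function $\ell$ is concave in $\theta$, so $\ell(\theta,\beta)\le\ell(0,\beta)$ for $\theta<0$. A unique maximizer therefore has $\theta^*\ge0$.

For strictness, suppose that $\mathbb P(D^1<D^0,\ D^1\le C\wedge\tau)>0$. If $\mathbb P(D^1\le C\wedge\tau<D^0)>0$, then $F_1(\tau)>F_0(\tau)$, and the first term in (3) is positive by Lemma 1.

Otherwise, for some rational $q$, the event $B=\{D^1<q<D^0\le C\wedge\tau\}$ has positive probability. For $t>q$,

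$$y_0(t)-y_1(t)\ge\mathbb E\{e^{\beta^TX}\mathbb I(B,\ D^0\ge t)\}.$$

The right side is positive for almost every $t$ under the measure $\mathbb P(B,\ D^0\in dt)$. This measure is bounded by $dF_0$, and hence by a multiple of $d\Lambda$. The second term in (3) is then positive. ∎

## D Proof of Theorem 4

Run the actual and companion trials together in time order. Call a subject *active* while at risk in the companion trial. A placebo subject becomes *pending* at their companion event and remains pending until leaving the actual trial. If $D_i^0=D_i^1$, the actual event follows immediately.

The actual risk set consists of the active and pending subjects. Treated events are the same in both trials, so

$$W-W^\circ=\sum_{\text{actual}}p_e-\sum_{\text{companion}}p_e^\circ .\tag{4}$$

### D.1 Part (a)

Put $M_s=\sum_{i\ge s}\omega_i$, $Y_s=\sum_{i\ge s}\omega_iI_i$ and $q_s=Y_s/M_s$, with $M_{n+1}=Y_{n+1}=0$. A treated event contributes at most zero to (4), because pending subjects only enlarge the placebo part of the risk set.

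The number of pending subjects starts and ends at zero and moves in unit steps. Pair each step from $l-1$ to $l$ with the next step from $l$ to $l-1$, and call this a pair at level $l$. The two steps need not involve the same subject. Every placebo term in (4) belongs to exactly one pair, and $l\le d$.

Suppose a pair starts at the companion event of subject $s$ and ends when the active subjects are $t,\dots,n$, where $s<t\le n+1$. At that moment the pending subjects have total risk score at least $l$. Whether the pair ends in an event or in censoring, it contributes at most

$$\frac{Y_t}{M_t+l}-q_s=\frac{(Y_t-q_sM_t)-q_sl}{M_t+l}.\tag{5}$$

Pairs with $t=n+1$ contribute at most zero. At most $4\kappa^2/\pi^2$ pairs have $M_s<4\kappa^2/\pi^2$, and each of them contributes at most one. For every other pair, (2) gives $q_s\ge\pi-\kappa/\sqrt{M_s}\ge\pi/2$.

For such a pair, put $\delta=1-M_t/M_s$ and $B_s=Y_s-\pi M_s$. By (2), $|B_t|\le\kappa\sqrt{M_t}$ and $|B_s-B_t|\le\kappa\sqrt{\delta M_s}$. Hence

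$$Y_t-q_sM_t=\delta B_t-\frac{M_t}{M_s}(B_s-B_t)\le2\kappa\sqrt{\delta M_t}\le q_sl+\frac{\kappa^2\delta M_t}{q_sl}.$$

The expression in (5) is therefore at most

$$\frac{2\kappa^2\delta}{\pi l}\le\frac{2\kappa^2}{\pi l}\log\frac{M_s}{M_t}.$$

At a fixed level the intervals $[s,t)$ are disjoint, so the logarithms sum to at most $\log(M_1/M_n)\le\log M$. Summing over $l=1,\dots,d$ proves part (a). ∎

### D.2 Part (b)

**Lemma 2.** *Let $z,\gamma>0$ and $\lambda=z/(\gamma\sqrt{V^\circ})\le1$. Suppose that $W-W^\circ\le a$ and $W-W^\circ+\gamma(V^\circ-V)\le a'$. Then $Z\ge z$ implies*

$$W^\circ\ge z\sqrt{V^\circ}-a-\lambda\max(a'-a,0).$$

*Proof.* If $V\ge V^\circ$, then $W^\circ\ge z\sqrt{V^\circ}-a$. If $V<V^\circ$, then $z\sqrt V\ge z\sqrt{V^\circ}-\lambda\gamma(V^\circ-V)$. Averaging the two hypotheses gives $W-W^\circ+\lambda\gamma(V^\circ-V)\le(1-\lambda)a+\lambda a'$, and the claim follows. ∎

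Let $\omega_i\equiv1$. At an actual event with $m$ active and $r$ pending subjects, put $u_e=r/(m+r)$. By (2),

$$|p_e-\pi+\pi u_e|\le\kappa/\sqrt{m+r}.$$

Risk set sizes at different events are distinct positive integers, so these bounds sum to at most $2\kappa\sqrt d$. In the same way, $\sum|p_e^\circ-\pi|\le2\kappa\sqrt d$.

Let $d'\le d$ be the number of actual events, and put $\xi=d-d'+\sum u_e$. Using (4) and the fact that $p(1-p)$ is 1-Lipschitz,

$$W-W^\circ\le-\pi\xi+4\kappa\sqrt d,\qquad V^\circ-V\le\pi\xi+4\kappa\sqrt d,\qquad V^\circ\ge\pi(1-\pi)d-2\kappa\sqrt d .$$

If $d\ge c\kappa^2$ with $c$ large, then $V^\circ\ge\pi(1-\pi)d/2\ge z^2$. Apply Lemma 2 with $\gamma=1$, $a=b$ and $a'=8\kappa\sqrt d$. The quantity $\lambda a'$ is at most a constant times $\kappa$, and $\kappa\le b$. Dividing by $\sqrt{V^\circ}$ proves part (b). ∎

### D.3 The Size of $\kappa$

Under simple, complete or stratified permuted block randomization, the $I_i$ have mean $\pi$ and are negatively associated (Joag-Dev and Proschan, 1983). For a fixed set $B$ and real $\lambda$, Hoeffding's lemma then gives

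$$\mathbb E\exp\Big\{\lambda\sum_{i\in B}\omega_i(I_i-\pi)\Big\}\le\exp\Big(\frac{\lambda^2}{8}\sum_{i\in B}\omega_i^2\Big).$$

The exit order does not depend on the assignments, and there are at most $n^2$ consecutive sets. For bounded scores, a union bound gives $\kappa^2=O_p(\log n)$.

Now consider i.i.d. subjects and a scheme that uses only finitely many strata. Condition on the unordered records in each stratum $h$ and on its treated fraction $\hat\pi_h$. The treated records form independent simple random samples from the strata, so the same argument applies with $\hat\pi_h$ in place of $\pi$. Returning to $\pi$ adds at most $\sqrt M\max_h|\hat\pi_h-\pi|=O_p(1)$ to $\kappa$.

## E Proof of Theorem 5

**Lemma 3.** *Let $\psi$ be nondecreasing on $[0,1]$ with $\psi(0)=1$. Suppose that $k(p)=(1-p)\psi(p)$ is concave and nonincreasing. Under $\mathcal H_0$ and (E), with $\omega_i\equiv1$,*

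$$\mathbb E\left[\frac{\prod_{\rm actual}\psi(p_e)}{\prod_{\rm companion}\psi(p_e^\circ)}\right]\le1 .$$

*Proof.* Condition on the lists of records and slots. The strata are independent, so it suffices to treat one stratum.

*The filtration.* Process in order the times $D^1,D^0,C$ of the records and the dropout times of the slots, skipping those of subjects who have left. Use the terms active and pending as in Section D. When a subject leaves the actual trial, reveal both their record and their slot. When a record becomes pending, reveal only that it occupies a placebo slot.

Let $y$ and $x$ count the active treated and active placebo subjects, let $m=x+y$, and let $r$ count the pending subjects. By induction, the remaining matching is uniform among those that put all pending records in placebo slots. Consequently, a given active record is treated with probability $p=y/m$. A given remaining placebo slot holds a pending record with probability $r/(x+r)$.

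*The supermartingale.* Define

$$R=\frac{\prod_{\text{actual events so far}}\psi(p_e)}{\prod_{\text{companion events so far}}\psi(p_e^\circ)}\;\prod_{l=1}^r\psi\Big(\frac y{m+l}\Big).$$

This process starts at one and ends at the ratio in the lemma. We show that it is a supermartingale. It is constant once $y=0$, so assume $y\ge1$. Put $\tilde p=y/(m+r)$ and

$$a_l=\psi\Big(\frac{y}{m+l}\Big),\qquad b_l=\psi\Big(\frac{y-1}{m+l}\Big),\qquad J_l=\prod_{i=0}^{l-1}\frac{b_i}{a_i},\qquad Q=\frac{a_0}{a_r}.$$

Thus $a_0=\psi(p)$ and $a_r=\psi(\tilde p)$. Each step multiplies $R$ by the following factor.

| Step | Factor |
|---|---|
| 1. Time $D^1$ of an active record | $J_r$ if treated, and $1$ otherwise |
| 2. Time $D^0$ of a pending record | $1$ |
| 3. Time $C$ of a pending record | $1/a_r$ |
| 4. Dropout of a treated slot | $QJ_r$ |
| 5. Dropout of a placebo slot | $Q$ with probability $x/(x+r)$, and $1/a_r$ otherwise |
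| 6. Time $C$ of an active record | $QJ_r$ with probability $p$, and $Q$ otherwise |

*Steps 1 to 4.* The factors in steps 1 to 3 are at most one because $\psi$ is nondecreasing. In step 4, $QJ_r=\prod_{l<r}b_l/a_{l+1}\le1$, because $(y-1)/(m+l)\le y/(m+l+1)$.

*Step 5.* Put $u=r/(m+r)$, so that $\tilde p=(1-u)p$. Concavity of $k$ gives

$$\frac{xa_0+r}{m+r}=(1-u)k(p)+uk(0)\le k(\tilde p)=\frac{(x+r)a_r}{m+r}.$$

The expected factor is $(xa_0+r)/\{(x+r)a_r\}$, which is therefore at most one.

*Step 6.* The expected factor is $Q(x+yJ_r)/m$. It equals one when $r=0$, so it suffices to show that $(x+yJ_l)/a_l$ is nonincreasing in $l$. Fix $l$ and write $s=m+l$.

Since $k$ is nonincreasing, $(x+i+1)b_i\ge(x+i)a_i$ for every $i\ge0$. Multiplying these inequalities over $i<l$ gives $(x+l)J_l\ge x$, which is equivalent to

$$\frac{yJ_l}{x+yJ_l}\ge\frac ys .\tag{6}$$

Next, $y/(s+1)$ is the average of $y/s$ and $(y-1)/s$ with weights $(s+1-y)/(s+1)$ and $y/(s+1)$. Apply concavity of $k$ to this average and cancel the common factor $s+1-y$. The result is

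$$(s-y)a_l+yb_l\le s\,a_{l+1}.\tag{7}$$

Since $b_l\le a_l$, inequalities (6) and (7) give

$$\frac{x+yJ_{l+1}}{x+yJ_l}=1-\frac{yJ_l}{x+yJ_l}\Big(1-\frac{b_l}{a_l}\Big)\le1-\frac ys\Big(1-\frac{b_l}{a_l}\Big)\le\frac{a_{l+1}}{a_l}.$$

This is the required monotonicity, so $R$ is a supermartingale. ∎

To prove the theorem, take $\psi=e^f$ with $f(p)=p$ or $f(p)=p-p(1-p)/3$. Both functions are increasing and vanish at zero. We have

$$k'(0)=f'(0)-1\le0,\qquad k''=\psi\{(1-p)(f''+f'^2)-2f'\}.$$

For the first choice, $f''+f'^2-2f'=-1$. For the second, it equals $(f'-1)^2-1/3$, which is negative because $f'\in[2/3,4/3]$. In both cases $k$ is concave and nonincreasing. Lemma 3 and (4) give

$$\mathbb E\,e^{W-W^\circ}\le1,\qquad \mathbb E\,e^{W-W^\circ+(V^\circ-V)/3}\le1 .$$

By Markov's inequality, both exponents are at most $a$ outside an event of probability $2e^{-a}$. On $\{V^\circ\ge9z^2\}$, apply Lemma 2 with $\gamma=1/3$ and $a'=a$. ∎

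## F Proof of Corollary 1

**Part (a).** Number the subjects in companion exit order. Let $e_k$ indicate that subject $k$ has a companion event, and put $m_k=n-k+1$. Define the nonrandom scores

$$a_i=e_i-\Lambda_i,\qquad \Lambda_i=\sum_{k\le i}e_k/m_k .$$

Then $\sum_ia_i=0$ and $W^\circ=-\sum_iI_ia_i$.

The vectors with $i$th coordinate $\mathbb I(i=k)-\mathbb I(i\ge k)/m_k$ are orthogonal for different $k$. Hence $\sum_ia_i^2=\sum_ke_k(1-1/m_k)=d+O(\log d)$. Also,

$$\sum_i\Lambda_i^3\le6\sum_{k_1\le k_2\le k_3}\frac{e_{k_1}e_{k_2}e_{k_3}}{m_{k_1}m_{k_2}}\le6d,$$

so $\sum_i|a_i|^3\le7d$.

Put $\sigma^2=\pi(1-\pi)\sum_ia_i^2$. The Berry-Esseen theorem for simple random sampling (Höglund, 1978) states that, for an absolute constant $c_0$,

$$\sup_x|\mathbb P(W^\circ\le x\sigma)-\Phi(x)|\le\frac{c_0\sum_i|a_i|^3}{\{\pi(1-\pi)\}^{1/2}\big(\sum_ia_i^2\big)^{3/2}} .$$

The right side is $O(d^{-1/2})$.

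Hoeffding's (1963) inequality holds for sampling without replacement. It shows that, with probability at least $1-2/d$, every companion event $k$ has $|p_k^\circ-\pi|\le(\log d/m_k)^{1/2}$. On this event $|V^\circ-\pi(1-\pi)d|\le2\sqrt{d\log d}$. For large $d$ it follows that $V^\circ\ge9z^2$ and $\sqrt{V^\circ}=\sigma+O(\sqrt{\log d})$.

Theorem 5 with $a=\log d$ now gives

$$\mathbb P(Z\ge z)\le\mathbb P\{W^\circ\ge z\sigma-O(\log d)\}+6/d\le1-\Phi(z)+O(d^{-1/2}\log d).$$

All constants depend only on $(\pi,z)$. Enlarging $c$ covers small $d$.

**Part (b).** In the filtration of Section E, with the strata processed one after another, $W^\circ$ changes only at step 1. Its increment there is $p-I$, where $I$ is conditionally Bernoulli with mean $p$. Thus $W^\circ$ is a martingale with increments bounded by one and predictable variation $V^\circ$. The martingale central limit theorem gives $W^\circ/\sqrt{V^\circ}\stackrel{d}{\to}N(0,1)$. Theorem 5 with $a=v_n^{1/4}$ completes the proof. ∎
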